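\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\oA}{\overline{\mathcal A}}
\newcommand{\hh}{\overline{\mathcal H}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\mm}{\overline{\mathcal M}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\ohur}{\overline{\Hur}}
\newcommand{\thur}{\widetilde{\Hur}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
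\newcommand{\bQ}{\mathbb Q}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\wC}{\widetilde C}
\newcommand{\wpi}{\widetilde\pi}
\newcommand{\lam}{\lambda^{(-5)}}
\newcommand{\syz}{\mathrm{syz}}
\newcommand{\azy}{\mathrm{azy}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[$W(E_6)$-covers and the canonical divisor of $\cA_6$]{Determinantal formulas for the Hodge classes of $W(E_6)$-covers and the canonical divisor of $\cA_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev, Donagi, Farkas, Izadi and Ortega uniformized $\cA_6$ by a Hurwitz space of $W(E_6)$-covers and computed its $25$ Hodge classes on a partial compactification. We refine their formulas by determinantal ones, valid on the whole space of admissible covers. The $10$-dimensional representation of $W(E_6)$ yields an effective expression for the Prym-Tyurin Hodge class. Using a theorem of Wang, we show that this expression is optimal, and that it is the divisor of the weight $14$ cusp form attached to the Leech lattice. This describes the canonical divisor of $\cA_6$ in terms of curves. We also determine the ramification divisor of the Prym-Tyurin map.
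\end{abstract}

\maketitle

\section{Introduction}

In low dimension, the effective divisor of smallest slope on the moduli space $\cA_g$ of principally polarized abelian varieties can be described by means of curves. For $g=4$ it is the Jacobian locus. For $g=5$ it is a component of the Andreotti-Mayer divisor, which is understood through the Prym map \cite{FGSV}. For $g=6$ it was found by automorphic methods. Dittmann, Salvati Manni and Scheithauer \cite{DSS} constructed from the Leech lattice a cusp form $F$ of weight $14$ vanishing to order $2$ along the boundary $D_6$ of the perfect cone compactification $\oA_6$. The closure $Z_F$ of its zero divisor in $\cA_6$ has class
$$[Z_F]=14\lambda_1-2[D_6]=2K_{\oA_6}.$$
Wang \cite{W} recently proved that $F$ generates the canonical ring, so that $\cA_6$ has Kodaira dimension zero. We know of no earlier geometric characterization of the abelian sixfolds lying on $Z_F$. In this paper we obtain one by sharpening the Hodge class computations of \cite{ADFIO2}.

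Put $W:=W(E_6)$. Let $\Hur$ be the Hurwitz space of connected Galois $W$-covers $\wpi\colon\wC\to\bP^1$ with $24$ branch points, all local monodromies being reflections. The action of $W$ on the $27$ lines of a cubic surface gives an intermediate cover $\pi\colon C\to\bP^1$ of degree $27$, and incidence of lines gives Kanev's endomorphism $D$ of $JC$. Alexeev, Donagi, Farkas, Izadi and Ortega \cite{ADFIO1} proved that the Prym-Tyurin map
$$PT\colon\Hur\to\cA_6,\qquad [\wpi]\mapsto \mathrm{Im}(D-1),$$
is dominant and generically finite. Let $\thur$ be obtained from $\Hur$ by adding the divisors $D_0$, $D_{\syz}$, $D_{\azy}$ along which two branch points collide, their reflections being respectively equal, distinct and commuting, or non-commuting. Write $\lambda$ for the Hodge class of the curves $C$, and $\lam=PT^*\lambda_1$. The main theorem of \cite{ADFIO2} is the relation $6\lam=\lambda-\frac12[D_{\syz}]$ on $\thur$, or equivalently
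\begin{equation}\label{eq:old}
\lam=\frac{11}{92}[D_0]-\frac1{46}[D_{\syz}]+\frac7{276}[D_{\azy}].
\end{equation}
It is one of $25$ such formulas, one for the Hodge class $\lambda_\rho$ of each irreducible representation $\rho$ of $W$.

The right hand side of \eqref{eq:old} is not effective. For the birational geometry of $\cA_6$ one wants an \emph{effective} representative of $\lam$ containing $D_0$ with the largest possible multiplicity. It is provided by the unique $10$-dimensional irreducible representation $\rho_{10}$ of $W$. Consider the locus
$$\fK:=\Bigl\{[\wpi]\in\Hur:\ \rho_{10}\ \text{ occurs in }\ H^0\bigl(\wC,\wpi^*\cO_{\bP^1}(5)\bigr)\Bigr\}.$$
It is the zero locus of a determinant, which gives it a scheme structure and an extension over the boundary (Definition \ref{def:det}).

\begin{theorem}\label{thm:main}
The locus $\fK$ is an effective divisor, and on $\thur$ one has
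$$14\lam=[\fK]+2[D_0].$$
\end{theorem}

The numbers $14$ and $2$ are the weight and the vanishing order of $F$. Indeed, the relation holds at the level of divisors and cannot be improved.

\begin{theorem}\label{thm:canonical}
On $\thur$ one has the equality of divisors $\divi(PT^*F)=\fK+2D_0$. Moreover:
\begin{enumerate}
\item For every $[\wpi]\in\Hur$, the form $F$ vanishes at $PT([\wpi])$ if and only if $\rho_{10}$ occurs in $H^0(\wC,\wpi^*\cO_{\bP^1}(5))$. The divisor $Z_F$ is the closure of $PT(\fK\cap\Hur)$.
\item If an effective $\bQ$-divisor on $\thur$ has class $k\lam-b[D_0]$ with $k,b>0$, then $k\ge7b$. If $k=7b$, it equals $\frac b2\fK$.
\end{enumerate}
\end{theorem}

Thus $F$ can be viewed as a non-abelian theta constant. The cover $\wC$ is \'etale over the hyperelliptic curve $X$ of genus $11$ with the same branch points, and $\rho_{10}$ is induced from a $5$-dimensional representation of $\mathrm{Gal}(\wC/X)$. If $U$ is the associated flat bundle on $X$ and $\vartheta$ is the theta characteristic $5g^1_2$, the condition in (1) reads $H^0(X,U\otimes\vartheta)\ne0$.

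The class computation in Theorem \ref{thm:main} is a case of a formula on the entire space $\hh$ of admissible covers with labeled branch points. Let $E_{i:u}\subset\hh$ be the boundary divisor where $i$ branch points lie on one component of the base and the monodromy at the node is in the conjugacy class $u$. For a real number $y$ with fractional part $\{y\}$, put $\langle y\rangle:=\frac12\{y\}(1-\{y\})$. Set $\nu_\rho(u):=\sum\langle y\rangle$, summing over the eigenvalues $e^{2\pi\sqrt{-1}y}$ of $\rho(u)$ with multiplicities.

\begin{theorem}\label{thm:classes}
Let $\rho$ be a representation of $W$ of dimension $d$, on which a reflection has the eigenvalue $-1$ with multiplicity $a$. Then on $\hh$
\begin{equation}\label{eq:lambda}
\lambda_\rho=\sum_{i=2}^{12}\sum_u\ord(u)\Bigl(\frac a8\cdot\frac{i(24-i)}{23}-\nu_\rho(u)\Bigr)[E_{i:u}].
\end{equation}
If $\mu:=12a/d$ is an integer, the condition $\Hom_W\bigl(\rho,H^0(\wC,\wpi^*\cO(\mu-1))\bigr)\neq0$ defines a virtual divisor $\fD_\rho$ on $\hh$, and
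\begin{equation}\label{eq:det}
\lambda_\rho+[\fD_\rho]=\sum_{i=2}^{12}\sum_u\ord(u)\Bigl(\frac{a(2d-a)}{8d}\cdot\frac{i(24-i)}{23}-d\Bigl\langle\frac{ai}{2d}\Bigr\rangle\Bigr)[E_{i:u}].
\end{equation}
\end{theorem}

The integrality condition holds for all irreducible representations except those of dimensions $64$ and $81$. We claim no originality for \eqref{eq:lambda}. For permutation representations it is proved in \cite[Section 3]{ADFIO2}, following \cite{KKZ,GK1}, and general formulas of this type are in \cite{BR,JK}. The loci $\fD_\rho$ are analogues of the Maroni divisors of \cite{P,GK2}, and we extend them over the boundary by a twist, as in \cite{GK2}. For symmetric groups, the underlying bundles on $\bP^1$ were studied in \cite{CVZ}.

The two non-trivial constituents of the permutation representation on the $27$ lines give the divisor $\fM$ and the Weyl-Petri divisor $\fN$ of \cite{ADFIO2}, which we take with their determinantal scheme structures. By \cite[Theorem 1.3]{ADFIO2}, the ramification locus of $PT$ lies in $\fM\cup\fN$. We replace this inclusion by an equality.

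\begin{theorem}\label{thm:ram}
The ramification divisor of $PT\colon\Hur\to\cA_6$ equals $\fN-\fM$. At a point outside $\fM$, the kernel of the codifferential of $PT$ is isomorphic to the kernel of the Petri map of $L:=\pi^*\cO_{\bP^1}(1)$. On $\thur$ one has
$$[\fN]=7\lam-[D_0]+3[\fM].$$
\end{theorem}

We prove Theorem \ref{thm:classes} in Section \ref{sec:classes}. In Section \ref{sec:degenerate} we show that $\fK\neq\Hur$, using a degenerate cover assembled from three copies of the root system $D_4$. This reduces the question to a $4\times4$ determinant. Theorems \ref{thm:canonical} and \ref{thm:ram} are proved in Sections \ref{sec:canonical} and \ref{sec:ram}. Of the four theorems, only Theorem \ref{thm:canonical} depends on the preprint \cite{W}. Two questions are left open: whether every $\fD_\rho$ with $\rho$ irreducible is a genuine divisor, and with which multiplicities $\fK$ contains the boundary divisors $E_{i:u}$ for $i\geq 3$.

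\section{The Hurwitz space of $W(E_6)$-covers and the Prym-Tyurin map}

We work over $\bC$ and with moduli stacks. Divisor classes have rational coefficients.

\subsection{Representations of $W(E_6)$}
All representations of $W$ are defined over $\bQ$, hence self-dual. We write $\rho_6$ for the reflection representation and $\rho_{20}$ for the representation called 20b in \cite{ADFIO2}. Then $\Sym^2\rho_6=1\oplus\rho_{20}$, and the permutation representation on the $27$ lines is $1\oplus\rho_6\oplus\rho_{20}$. We need the following part of the character table \cite[Appendix]{ADFIO2}. It lists all even classes of orders $1,2,3,4,6$, and the class 2c of reflections.
\begin{equation}\label{eq:table}
\begin{array}{c|rrrrrrrrrrrr|r}
&\rm 1a&\rm 2a&\rm 2b&\rm 3a&\rm 3b&\rm 3c&\rm 4a&\rm 4b&\rm 6a&\rm 6b&\rm 6c&\rm 6d&\rm 2c\\ \hline
\chi_6&6&-2&2&-3&3&0&2&0&1&1&-2&-1&4\\
\chi_{10}&10&-6&2&1&-2&4&2&-2&-3&0&0&2&0\\
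\chi_{20}&20&4&4&2&5&-1&0&0&-2&1&1&1&10
\end{array}
\end{equation}
The character $\chi_{10}$ vanishes on all odd elements. A product of two distinct reflections lies in 2b if they commute, and in 3b otherwise. For $\rho_6,\rho_{10},\rho_{20}$ the pairs $(a,\mu)$ are $(1,2)$, $(5,6)$, $(5,3)$. In subscripts we abbreviate these representations to $6,10,20$.

\subsection{Boundary divisors}
Let $\hh$ be the smooth proper stack of twisted stable maps to $\mathcal BW$ compactifying the space of covers with labeled branch points, and put $\ohur:=\hh/S_{24}$. The space $\Hur$ is irreducible \cite{K}. Let $\fb\colon\hh\to\mm_{0,24}$ be the branch map, and let $B_i$ be the sum of the boundary divisors $\Delta_I\subset\mm_{0,24}$ with $|I|=i$. Then
$$\fb^*B_i=\sum_u\ord(u)E_{i:u}.$$
For $i=2$ and $u=\rm 1a,2b,3b$ we get the divisors $E_0$, $E_{\syz}$, $E_{\azy}$. Let $\tH\subset\hh$ be the open substack where the base is smooth, or has two components of which one carries two branch points. Then $\thur=\tH/S_{24}$. We identify $\bQ$-divisors on $\thur$ with their pullbacks to $\tH$, so that, as in \cite{ADFIO2},
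$$D_0=2E_0,\qquad D_{\syz}=E_{\syz},\qquad D_{\azy}=2E_{\azy}.$$
The Hodge bundle $\bE_\rho$ on $\hh$ has fibres $\Hom_W(\rho,H^0(\wC,\omega_{\wC}))$, and $\lambda_\rho:=c_1(\bE_\rho)$. One has $\lam=\lambda_6$ and $\lambda=\lambda_6+\lambda_{20}$.

\subsection{The Prym-Tyurin map along the boundary}\label{ss:PT}
We use the following facts from \cite[Theorems 5.9 and 7.17]{ADFIO1}; see also \cite[Section 2]{ADFIO2}.
\begin{enumerate}
\item[(a)] The map $PT$ extends to a morphism from $\hh$ to the Satake compactification. Over $\cA_6\sqcup\cA_5$ it lifts to a morphism to $\oA_6$, under which the Hodge bundle pulls back to $\bE_6$.
\item[(b)] Let $E_0'\subset E_0$ be the part where the remaining $22$ reflections generate $W$. It dominates $D_6$. Every other non-contracted boundary component lies in $E_{\syz}\cup E_{\azy}$, and its image meets $\cA_6$.
\end{enumerate}
Consider a valuation of the function field of a component of $\hh$ that extends the valuation of a prime divisor $\Gamma\subset\oA_6$. By (a), its centre on $\hh$ dominates $\Gamma$, and is therefore a divisor. In particular $PT_*$ is well defined on divisor classes of $\thur$.

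The next lemma is also a consequence of \cite[Theorem 1.4]{ADFIO2}.

\begin{lemma}\label{lem:mult}
The divisor $PT^*D_6$ has multiplicity $2$ along $E_0'$.
\end{lemma}

\begin{proof}
Take a smooth cover near a general point of $E'_0$, and let the colliding reflections correspond to the double-six $(a_k,b_k)_{k=1}^6$. Let $\gamma_k\in H_1(C,\mathbb Z)$ be the lift of the vanishing loop to the sheet $a_k$. The lift to $b_k$ has class $-\gamma_k$, and the other $15$ lifts are null-homologous. The line $a_k$ meets the lines $b_j$ with $j\ne k$ and no other line of the double-six. Hence $(D-1)\gamma_k=-\gamma$, where $\gamma:=\sum_j\gamma_j$. The cover of the component with $22$ branch points is connected, so the $\gamma_k$ are part of a basis and $\gamma$ is primitive.

The logarithm of the monodromy around $E_0'$ is, up to sign, $x\mapsto2\sum_k(x\cdot\gamma_k)\gamma_k$. For $x\in\ker(D+5)$, self-adjointness of $D$ gives $x\cdot\gamma_k=\frac16x\cdot\gamma$. The principal polarization of the Prym-Tyurin variety is $\frac16$ of the intersection form. So its monodromy is the square of the transvection in the primitive vector $\gamma$.
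\end{proof}

\subsection{Modular forms of slope $7$}
The form $F$ has boundary order exactly $2$ \cite{DSS}, and $Z_F$ is a prime divisor \cite[Corollary E]{GIMS}. In Section \ref{sec:canonical} we use the following result.

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{thm:wang}
A non-zero scalar Siegel modular form for $\mathrm{Sp}_{12}(\mathbb Z)$ of weight $k$ and boundary order $b>0$ satisfies $k\geq7b$. If $k=7b$, it is a constant multiple of a power of $F$.
\end{theorem}

\section{Hodge bundles and determinants on the space of admissible covers}\label{sec:classes}

\subsection{The sheaves $\cV_\rho$}
Let $p\colon\mathcal P\to\hh$ be the pullback of the universal curve over $\mm_{0,24}$. We denote its sections by $\sigma_1,\dots,\sigma_{24}$, their sum by $B$, and the relative dualizing sheaf by $\omega$. For the universal cover $\wpi\colon\widetilde{\mathcal C}\to\mathcal P$ put
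$$\cV_\rho:=\bigl(\wpi_*\cO_{\widetilde{\mathcal C}}\otimes\rho\bigr)^W.$$
This sheaf is flat over $\hh$, commutes with base change, and is additive in $\rho$. Since $p_*\cV_\rho$ is trivial and $R^1p_*\cV_\rho=\bE_\rho^\vee$, we have $c_1(Rp_*\cV_\rho)=\lambda_\rho$.

For a smooth cover, $\cV_\rho$ restricts to a vector bundle $V_\rho$ of rank $d$ on $\bP^1$. Near a branch point write the cover as $y=z^2$, and let $\rho^\pm$ be the eigenspaces of the local monodromy. Then
\begin{equation}\label{eq:local}
V_\rho=\cO\cdot\rho^+\oplus\cO\cdot z\rho^-,\qquad V_\rho^\vee=\cO\cdot\rho^+\oplus\cO\cdot z^{-1}\rho^-.
\end{equation}
So $V_\rho\subset V_\rho^\vee$ has colength $24a$, and $\deg V_\rho=-12a$.

Suppose that $\mu=12a/d$ is an integer, so that $\chi(V_\rho(\mu-1))=0$, and put $x:=\mu/24=a/2d$. We index the divisors $\Delta_I$ by the subsets $I$ not containing $24$. In the universal curve over $\mm_{0,24}$, let $P_I$ be the component over $\Delta_I$ carrying the points in $I$. Define
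$$\cN_\rho:=\cO\Bigl((\mu-1)\sigma_{24}-\sum_I\lfloor x|I|\rfloor P_I\Bigr),$$
and use the same symbol for its pullback to $\mathcal P$. This line bundle has relative degree $\mu-1$. Over $\Delta_I$, its degree on the subcurve carrying $I$ is $\lfloor x|I|\rfloor$.

\begin{definition}\label{def:det}
The complex $Rp_*(\cV_\rho\otimes\cN_\rho)$ is locally a map between two vector bundles of the same rank. Its determinant is a section $\theta_\rho$ of $\det Rp_*(\cV_\rho\otimes\cN_\rho)^{-1}$. We denote by $\fD_\rho$ the zero scheme of $\theta_\rho$, and by $[\fD_\rho]$ the class of this line bundle. We set
$$\fK:=\fD_{10},\qquad\fM:=\fD_6,\qquad\fN:=\fD_{20}.$$
\end{definition}

A cover with base $R$ lies in $\fD_\rho$ exactly when $H^0(R,\cV_\rho\otimes\cN_\rho)\ne0$. If $0<\mu<12$, then $\cN_\rho$ has degree $0$ on every tail with two branch points. Over $\tH$ it is therefore independent of the labeling, up to a line bundle from the base, and $\fD_\rho$ descends to $\thur$.

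\subsection{Computation of the classes}
\begin{proof}[Proof of Theorem \ref{thm:classes}]
Put $\psi:=\sum\psi_j$ and $\Delta:=\sum B_i$. We omit $\fb^*$ from the notation, and use the standard relations
$$\psi=\sum_{i=2}^{12}\frac{i(24-i)}{23}B_i,\qquad p_*(B\cdot\omega)=-p_*(B^2)=\psi,\qquad p_*(\omega^2)=-\Delta.$$
We first prove \eqref{eq:lambda}, together with the following identity for any line bundle $\cN$ on $\mathcal P$ with first Chern class $N$:
\begin{equation}\label{eq:RR}
c_1\bigl(Rp_*(\cV_\rho\otimes\cN)\bigr)=\lambda_\rho+\tfrac12\,p_*\bigl(N\cdot(dN-d\omega-aB)\bigr).
\end{equation}
Both identities are additive in $\rho$. By Artin's induction theorem we may thus assume that $\rho=\bC[W/G]$ for a subgroup $G$. Then $\cV_\rho$ is the direct image of the structure sheaf of the family of nodal curves $f\colon\widetilde{\mathcal C}/G\to\hh$. Its dualizing class $\omega_f$ is the pullback of $\omega$ plus the ramification divisor, which consists of $a$ simple ramification points over each $\sigma_j$. Hence \eqref{eq:RR} is the Riemann-Roch formula for $f$. Moreover
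$$f_*(\omega_f^2)=-d\Delta+2a\psi-\tfrac a2\psi.$$
Along $E_{i:u}$, a cycle of length $m$ of $u$ on $W/G$ gives a node whose smoothing parameter vanishes to order $\ord(u)/m$. Mumford's relation therefore reads
$$12\lambda_\rho=\tfrac{3a}2\psi-\sum_{i,u}\ord(u)\sum_{\text{cycles of }u}\Bigl(m-\frac1m\Bigr)[E_{i:u}].$$
Since $\sum_{k=0}^{m-1}\langle k/m\rangle=\frac1{12}(m-\frac1m)$, this is \eqref{eq:lambda}.

Now let $\mu$ be an integer and $\cN=\cN_\rho$. Write $N=N_0+\Phi$ with $N_0:=xB+\frac12\omega$. Then \eqref{eq:RR} becomes
$$\lambda_\rho+[\fD_\rho]=\tfrac d2\bigl(p_*N_0^2-p_*\Phi^2\bigr),$$
and the right hand side can be computed over $\mm_{0,24}$. We have $p_*N_0^2=x(1-x)\psi-\frac14\Delta$. The class $\Phi$ has degree $0$ on smooth fibres, and degree $\phi_I:=\frac12-\{x|I|\}$ on the fibres of $P_I$. So it equals $-\sum\phi_IP_I$ up to a class from the base, and $p_*\Phi^2=-\sum\phi_I^2\Delta_I$. As $\phi_I^2-\frac14=-2\langle x|I|\rangle$, we obtain \eqref{eq:det}.
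\end{proof}

\begin{corollary}\label{cor:K}
On $\hh$ one has $14\lambda_6=[\fK]+\sum_{i,u}\ord(u)\,c(i,u)[E_{i:u}]$, where
$$c(i,u):=\frac{i(24-i)}{16}+10\Bigl\langle\frac i4\Bigr\rangle-14\nu_6(u)-\nu_{10}(u).$$
On $\tH$ this reads $14\lambda_6=[\fK]+4[E_0]$.
\end{corollary}

\begin{proof}
Write $14\lambda_6-[\fK]=14\lambda_6+\lambda_{10}-(\lambda_{10}+[\fK])$ and apply Theorem \ref{thm:classes}. The coefficient of $i(24-i)/23$ is $\frac{14}8+\frac58-\frac{15}{16}=\frac{23}{16}$, which gives the formula. By \eqref{eq:table}, the values at $u=\rm 1a,2b,3b$ are
$$\nu_6=\bigl(0,\tfrac14,\tfrac29\bigr),\qquad\nu_{10}=\bigl(0,\tfrac12,\tfrac89\bigr),\qquad\nu_{20}=\bigl(0,1,\tfrac{10}9\bigr).$$
Hence $c(2,u)=4-14\nu_6(u)-\nu_{10}(u)$ takes the values $4,0,0$.
\end{proof}

In the same way, Theorem \ref{thm:classes} gives the following coefficients on $\thur$ with respect to $\frac1{92}[D_0]$, $\frac1{46}[D_{\syz}]$, $\frac1{276}[D_{\azy}]$:
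\begin{align*}
\lambda_6&=(11,-1,7),&\lambda_{10}&=(55,64,127),&\lambda_{20}&=(55,18,35),\\
[\fM]&=(-10,3,2),&[\fK]&=(-30,-14,98),&[\fN]&=(-45,2,55).
\end{align*}
The first row agrees with the table of Hodge classes in \cite{ADFIO2}. We read off the relations
\begin{gather}
[\fN]=7\lambda_6-[D_0]+3[\fM],\label{eq:N}\\
[D_{\syz}]=10\lambda_6+14[\fM]-[\fK],\qquad\tfrac23[D_{\azy}]=10\lambda_6+8[\fM]+[\fK].\label{eq:sa}
\end{gather}

\subsection{The divisors $\fM$ and $\fN$}\label{ss:MN}
For a smooth cover we have $\pi_*\cO_C=\cO\oplus V_6\oplus V_{20}$. By the base point free pencil trick, the kernel of the Petri map of the pencil,
$$H^0(\bP^1,\cO(1))\otimes H^0(C,\omega_C\otimes L^\vee)\to H^0(C,\omega_C),$$
is dual to
\begin{equation}\label{eq:petri}
H^1(C,L^{2})=H^1(V_6(2))\oplus H^1(V_{20}(2)).
\end{equation}
A general cover has $h^0(C,L)=2$ and an injective Petri map \cite[Theorem 9.2 and Section 11]{ADFIO1}. Hence $H^0(V_6(1))=0$ and $H^1(V_{20}(2))=0$ for such a cover, so $\fM$ and $\fN$ are effective divisors.

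\section{A degenerate cover of type $D_4$}\label{sec:degenerate}

In this section we exhibit a point of $\hh$ at which $\theta_{10}$ does not vanish.

\subsection{Restriction to $W(D_4)$}
Let $W(D_4)\subset W$ be the parabolic subgroup, acting by signed permutations on its reflection representation $\fd=\bC^4$. Let $\epsilon$ be the pullback of the $2$-dimensional irreducible representation of $S_3$ under $W(D_4)\to S_4\to S_3$.

\begin{lemma}\label{lem:restriction}
The restriction of $\rho_{10}$ to $W(D_4)$ is $\epsilon\oplus(\fd\otimes\epsilon)$.
\end{lemma}

\begin{proof}
Since $\chi_6=\chi_{\fd}+2$ on $W(D_4)$, we must check that $\chi_{10}=(\chi_6-1)\chi_\epsilon$. Both sides vanish on odd elements.

If the underlying permutation lies in the Klein four-group, then $\chi_\epsilon=2$. The element is $\pm1$, or has order $2$ or $4$ and trace $0$ on $\fd$. By \eqref{eq:table} its class is 1a, 2a, 2b or 4a, and both sides equal $10,-6,2,2$ respectively.

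If the permutation is a $3$-cycle, then $\chi_\epsilon=-1$. The element is $\pm g$, where $g$ has order $3$ and trace $1$ on $\fd$. So $g$ lies in 3b, where both sides equal $-2$. The element $-g$ has order $6$ and $\chi_6(-g)=1$, so it lies in 6a or 6b. As $\chi_{10}(-g)\equiv\chi_{10}(g^2)\equiv0\pmod2$, it lies in 6b, where both sides vanish.
\end{proof}

Consider the roots
$$r_1=e_1+e_2,\qquad r_2=e_1-e_2,\qquad r_3=e_1+e_3,\qquad r_4=e_2+e_4.$$
The corresponding reflections $w_1,\dots,w_4$ generate $W(D_4)$.

\begin{lemma}\label{lem:linear}
Let $t_1,\dots,t_4\in\bC$ be distinct. Let $s(t)$ be a $\rho_{10}$-valued polynomial of degree at most $1$ such that $s(t_j)$ is fixed by $w_j$ for all $j$. Then $s=0$.
\end{lemma}

\begin{proof}
We treat the two summands of Lemma \ref{lem:restriction} separately. On $\epsilon$, the elements $w_1,w_2$ both act as the reflection in a unit vector $n$, and $w_3,w_4$ as the reflection in a unit vector $n'$ with $(n,n')=-\frac12$. If $s$ takes values in $\epsilon$, then each of the linear functions $(s,n)$ and $(s,n')$ has two zeros, so $s=0$.

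Let $s$ take values in $\fd\otimes\epsilon$. Its contractions $y:=(s,n)$ and $y':=(s,n')$ take values in $\fd$. Since $n+2n'\perp n$ and $n'+2n\perp n'$, the hypothesis says that
\begin{align*}
y(t_j)&\in\bC r_j,&\bigl(y(t_j)+2y'(t_j),r_j\bigr)&=0&&(j=1,2),\\
y'(t_j)&\in\bC r_j,&\bigl(y'(t_j)+2y(t_j),r_j\bigr)&=0&&(j=3,4).
\end{align*}
The conditions on the left give
$$y=c_1(t-t_2)r_1+c_2(t-t_1)r_2,\qquad y'=c_3(t-t_4)r_3+c_4(t-t_3)r_4.$$
Put $t_{jk}:=t_j-t_k$. The conditions on the right form a linear system in $c_1,\dots,c_4$ which, after dividing each equation by $2$, has determinant
$$\det\begin{pmatrix}
t_{12}&0&t_{14}&t_{13}\\
0&t_{21}&t_{24}&-t_{23}\\
t_{32}&t_{31}&t_{34}&0\\
t_{42}&-t_{41}&0&t_{43}
\end{pmatrix}=4\,t_{13}t_{14}t_{23}t_{24}.$$
Indeed, for $j\le2<k$ the rows $j$ and $k$ agree up to sign when $t_j=t_k$, and the constant is found by evaluating at $(0,0,1,1)$. Hence $y=y'=0$, and $s=0$.
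\end{proof}

\subsection{The cover}
As in \cite[Section 11]{ADFIO1} and \cite[Section 5]{ADFIO2}, we let the branch points collide in twelve pairs with equal monodromy. We then separate the pairs into three groups of four.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $W(D_4)$ contains four of the six simple reflections of $W$, and each of the other two lies in some conjugate of it. So there are three conjugates of the quadruple $(w_1,\dots,w_4)$ which together generate $W$. Repeating each of these twelve reflections twice, we get a generating sequence of $24$ reflections with product $1$, hence a point of $\Hur$.

Pinch the loops around the twelve pairs and around the three groups of eight branch points. The result is a point of $\hh$ whose base $R$ has a central component $R_0$ meeting three components $R_1,R_2,R_3$. Each of these three meets four tails, and each tail carries two branch points. We put $p_{24}$ on a tail of $R_3$. Then $\cN_{10}$ has degree $0$ on the tails, and degrees $0,2,2,1$ on $R_0,R_1,R_2,R_3$.

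Let $s\in H^0(R,\cV_{10}\otimes\cN_{10})$. The cover is trivial over $R_0\cup\dots\cup R_3$, so there $s$ is a section of $\rho_{10}\otimes\cN_{10}$. Over a tail with monodromy $w$, the section $s$ is a locally constant equivariant function on the cover. It is thus determined by its value at the node, and this value is fixed by $w$.

Lemma \ref{lem:linear}, which also holds for conjugate quadruples, gives $s|_{R_3}=0$. Then $s|_{R_0}$ is constant and vanishes at a point, so it is zero. For $j=1,2$, the section $s|_{R_j}$ has degree $2$ and vanishes at $R_0\cap R_j$. After dividing by an equation of this point, Lemma \ref{lem:linear} applies again. Hence $s=0$.

So $\theta_{10}$ is non-zero at this point, and therefore at some smooth cover. Since $\Hur$ is irreducible, $\fK$ is a divisor. Its class is given by Corollary \ref{cor:K}.
\end{proof}

\begin{remark}
By Theorem \ref{thm:main} and Lemma \ref{lem:mult}, the effective divisor $PT_*\fK$ has class a positive multiple of $7\lambda_1-[D_6]$. With Tai's extension theorem \cite{T}, this recovers the inequality $\kappa(\cA_6)\geq0$ of \cite{DSS} without using theta series.
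\end{remark}

\section{The canonical divisor of $\cA_6$}\label{sec:canonical}

We regard $PT^*F$ as a rational section of $(\det\bE_6)^{14}$ on $\hh$. It is non-zero on every component, because $PT$ is dominant. By Lemma \ref{lem:mult}, it vanishes to order exactly $4$ along $E_0'$.

\begin{proposition}\label{prop:rigid}
Let $G$ be a $\bQ$-divisor on $\hh$ of class $14\lambda_6$ such that $G-4E_0$ is effective on $\tH$. Then $G=\divi(PT^*F)$.
\end{proposition}

\begin{proof}
We work on one component of $\hh$. There are an integer $r>0$ and a rational function $h$ with
$$\divi(h)=r\bigl(G-\divi(PT^*F)\bigr).$$
Let $\Gamma\subset\oA_6$ be a prime divisor, and let $v$ be a valuation extending $\ord_\Gamma$. By \S\ref{ss:PT}, the centre of $v$ is a divisor meeting $\tH$. If $\Gamma=D_6$, this centre lies in $E_0'$, so $v(h)\ge0$. If $\Gamma\ne D_6$, the effectivity of $G$ on $\tH$ gives $v(h)\geq-r\ord_\Gamma(F)$.

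Let $h_k\in\bC(\cA_6)$ be the $k$-th elementary symmetric function of the conjugates of $h$ over $\bC(\cA_6)$. The inequalities above hold for all extensions $v$, so $\divi(h_k)\ge-krZ_F$ on $\oA_6$. Thus $h_kF^{kr}$ is a holomorphic modular form of weight $14kr$ and boundary order at least $2kr$. By Theorem \ref{thm:wang}, each $h_k$ is constant. So $h$ is algebraic over $\bC$, hence constant.
\end{proof}

By Theorem \ref{thm:main} and Corollary \ref{cor:K}, we may apply this to the determinantal representative of $14\lambda_6$.

\begin{theorem}\label{thm:full}
On $\hh$ one has the equality of divisors
$$\divi(PT^*F)=\fK+\sum_{i=2}^{12}\sum_u\ord(u)\,c(i,u)\,E_{i:u}.$$
\end{theorem}

It remains to see that the general point of $Z_F$ comes from a smooth cover. We use a theorem of Douvropoulos and Lewis \cite{DL}: in a finite Coxeter group, two reflection factorizations of a parabolic quasi-Coxeter element lie in the same braid group orbit if they generate the same subgroup and have the same multiset of conjugacy classes. It applies in particular to Coxeter elements of parabolic subgroups.

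\begin{proposition}\label{prop:interior}
No boundary divisor of $\ohur$ dominates $Z_F$.
\end{proposition}

\begin{proof}
By \S\ref{ss:PT}(b), we need only consider the components of $D_*$, where $*$ stands for $\syz$ or $\azy$. For such a component, let $W'$ be the group generated by the remaining $22$ reflections.

The curves lying over the tail with two branch points are rational, so they do not contribute to the Prym-Tyurin variety. If $W'\ne W$, then $W'$ is a product of Weyl groups of types $A$ and $D$. The Prym-Tyurin variety is then isogenous to a product of Jacobians and of Prym varieties of \'etale double covers. Such sixfolds depend on at most $18$ parameters, so the component is contracted.

There is only one component with $W'=W$. Indeed, $W$ acts transitively on ordered pairs of distinct commuting reflections, and on ordered pairs of non-commuting reflections. The product of such a pair is a Coxeter element of a parabolic subgroup, so \cite{DL} applies to the remaining $22$ reflections.

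If this component dominated $Z_F$, then $PT_*D_*$ would be a multiple of $Z_F$. The class $PT_*[\fK]$ is also a multiple of $[Z_F]$. Pushing forward \eqref{eq:sa}, we would get
$$PT_*[\fM]=t[Z_F]-e\lambda_1\qquad\text{with }t\in\bQ\text{ and }e>0.$$
Adding a large multiple of $Z_F$ to the effective divisor $PT_*\fM$ would then give an effective divisor of slope less than $7$. This contradicts Theorem \ref{thm:wang}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Restricting Theorem \ref{thm:full} to $\tH$ gives $\divi(PT^*F)=\fK+2D_0$, and hence the first assertion of (1). By \S\ref{ss:PT}, some prime divisor of $\ohur$ dominates $Z_F$. It meets $\Hur$ by Proposition \ref{prop:interior}, and so it is a component of $\fK$. This proves (1).

For (2), let $G'$ be effective of class $k\lambda_6-b[D_0]$ with $0<k\le7b$. The divisor $\frac{14}k(G'+bD_0)$ extends to a $\bQ$-divisor of class $14\lambda_6$ on $\hh$. By Proposition \ref{prop:rigid}, it equals $\fK+2D_0$ on $\tH$. Comparing multiplicities along $E_0'$ gives $28b/k\le4$. Hence $k=7b$ and $G'=\frac b2\fK$.
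\end{proof}

\section{The ramification divisor of the Prym-Tyurin map}\label{sec:ram}

\subsection{The codifferential}
For a smooth cover with branch divisor $B$, put
$$\cF:=V_6^\vee\otimes\omega,\qquad\cG:=V_{20}^\vee\otimes\omega^2,$$
where $\omega=\omega_{\bP^1}$. The bundle $\cF$ has rank $6$ and degree $0$. The space $H^0(\cF)$ is the fibre of $\bE_6$, and $H^1(\cF)=H^0(V_6)^\vee=0$.

\begin{lemma}\label{lem:sequence}
Contraction with the invariant quadratic form on $\rho_6$ gives an exact sequence, also in families,
\begin{equation}\label{eq:seq}
0\longrightarrow\cG\longrightarrow\Sym^2\cF\longrightarrow\omega^2(B)\longrightarrow0.
\end{equation}
Up to a non-zero constant, the codifferential of $PT$ is the composition
$$\Sym^2H^0(\cF)\longrightarrow H^0(\Sym^2\cF)\longrightarrow H^0(\omega^2(B)).$$
\end{lemma}

\begin{proof}
Away from $B$, the sequence is the decomposition $\Sym^2\rho_6=\rho_{20}\oplus1$. At a branch point with root $r$, choose a basis $v_1,\dots,v_5$ of $r^\perp$. By \eqref{eq:local}, the sheaf $\Sym^2V_6^\vee$ has the frame
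$$y^{-1}r^2,\qquad z^{-1}rv_k,\qquad v_kv_l.$$
So the contraction maps it onto $\cO(B)$. A section in the kernel has no pole in the coefficient of $r^2$. By \eqref{eq:local} again, the kernel is $V_{20}^\vee$.

By \cite[Theorem 10.3]{ADFIO1}, the codifferential is multiplication of differentials on $C$, followed by the trace to $\bP^1$. An element $\eta\in H^0(\cF)$ is an equivariant $\rho_6$-valued differential on $\wC$. The corresponding differential on $C$ equals $(\eta,\ell)$ on the sheet labeled by a line $\ell$, viewed as a weight. The trace of its square is $\sum_\ell(\eta,\ell)^2=6(\eta,\eta)$.
\end{proof}

\subsection{The multiplicities}
\begin{proof}[Proof of Theorem \ref{thm:ram}]
The class of $\fN$ is given by \eqref{eq:N}. Outside $\fM$ we have $V_6\cong\cO(-2)^{6}$, so $\cF$ is trivial and $\Sym^2H^0(\cF)=H^0(\Sym^2\cF)$. By Lemma \ref{lem:sequence}, the kernel of the codifferential is then $H^0(\cG)=H^1(V_{20}(2))^\vee$. By \eqref{eq:petri}, this is the kernel of the Petri map of the pencil.

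To compare multiplicities, we pass to the smooth Hurwitz scheme of covers of a fixed $\bP^1$, which is a $\mathrm{PGL}_2$-torsor over $\Hur$. Let $A$ be its local ring at a prime divisor, with uniformizer $\varpi$. We regard $\cF$ and $\cG$ as bundles on $\bP^1_A$. By \S\ref{ss:MN}, the sheaves $\cF(-1)$ and $\cG$ have no cohomology on the generic fibre, so they have no global sections. By duality, the multiplicities of $\fM$ and $\fN$ are
$$m=\operatorname{length}H^1(\cF(-1)),\qquad n=\operatorname{length}H^1(\cG).$$
We must show that the cokernel of the codifferential has length $n-m$.

The resolution of the diagonal of $\bP^1$ gives an exact sequence
$$0\longrightarrow H^0(\cF)\otimes_A\cO\longrightarrow\cF\longrightarrow H^1(\cF(-1))\otimes_A\cO(-1)\longrightarrow0.$$
Hence there is a chain of vector bundles
$$H^0(\cF)\otimes_A\cO=\cF_0\subset\cF_1\subset\dots\subset\cF_m=\cF$$
in which each quotient $\cF_j/\cF_{j-1}$ is the line bundle $\cO(-1)$ on the closed fibre. Let $K_j$ be the kernel of $\cF_j/\varpi\cF_j\to\cO(-1)$. It has rank $5$ and degree $1$.

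Put $Q_j:=\Sym^2\cF_j/\Sym^2\cF_{j-1}$. Locally $\cF_j$ has a frame $f_0,\dots,f_5$ such that $\varpi f_0,f_1,\dots,f_5$ is a frame of $\cF_{j-1}$. It follows that $\varpi Q_j\cong\cO(-2)$, and that $Q_j/\varpi Q_j$ is an extension of $\cO(-2)$ by $K_j(-1)$. Thus $\chi(Q_j)=-1-1+1=-1$. Therefore $Q:=\Sym^2\cF/\Sym^2\cF_0$ satisfies $h^0(Q)-h^1(Q)=-m$, where $h^i$ denotes length.

Since $\cF_0$ is trivial, $\Sym^2H^0(\cF)$ has colength $h^0(Q)$ in $H^0(\Sym^2\cF)$, and $H^1(\Sym^2\cF)=H^1(Q)$. From \eqref{eq:seq} we get the exact sequence
$$0\to H^0(\Sym^2\cF)\to H^0(\omega^2(B))\to H^1(\cG)\to H^1(Q)\to0.$$
So the cokernel of the codifferential has length $h^0(Q)+n-h^1(Q)=n-m$.
\end{proof}

\begin{remark}
The class given for the Weyl-Petri divisor in \cite[Theorem 1.2]{ADFIO2} has coefficients $(-65,8,59)$ in the notation of Section \ref{sec:classes}, so it equals $[\fN]+2[\fM]$. The computation there uses the first direct image of the universal line bundle $L$, which has torsion along $\fM$. This accounts for the difference.
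\end{remark}

\end{document}
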